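\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Gaussian approximation of nested extrema\\ and other non-convex statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Central limit theorems with logarithmic dependence on the dimension are known for suprema and for related convex sets. We prove a theorem that applies to arbitrary Borel sets. To each $A\subset\R^p$ we attach a number $\Lambda(A)$, defined through the Fourier coefficients of its restrictions to discrete cubes. For a non-degenerate covariance matrix, the Gaussian approximation error on $A$ is at most $\Lambda(A)^2/\sqrt n$ up to logarithmic factors, once independent noise of the same order is added. The exponent $2$ is sharp. For increasing sets no noise is needed, and the bound is $\Lambda(A)^3/\sqrt n$. Boolean combinations of bounded depth have polylogarithmic $\Lambda$. Hence min--max statistics, and nested extrema of any fixed depth, satisfy an anti-concentration inequality and admit Gaussian and bootstrap approximation at the rate $n^{-1/2}$, with only logarithmic dependence on their size. With no condition on the covariance we obtain a coupling at the rate $n^{-1/4}$, which applies to inf--sup functionals of empirical processes.
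\end{abstract}

\section{Introduction}

This paper studies Gaussian approximation for statistics of a high-dimensional sum that are not suprema. Let $X_1,\dots,X_n$ be i.i.d.\ centered random vectors in $\R^p$ with covariance matrix $\Sigma$, and let
\[
S=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad Z\sim N(0,\Sigma).
\]
One may think of $S$ as a discretized empirical process, with $p$ much larger than $n$. We ask for which sets $A\subset\R^p$ the quantity
\begin{equation}\label{problem}
|\bP(S\in A)-\bP(Z\in A)|
\end{equation}
is small, and for which statistics $T$ the variable $T(S)$ can be coupled closely with a copy of $T(Z)$.

Chernozhukov, Chetverikov and Kato \cite{CCK14} showed that the supremum $T(x)=\max_jx_j$ can be approximated without approximating the whole vector. Their rate is $n^{-1/6}$, up to powers of $\log p$. The theory was extended to rectangles and certain other convex sets in \cite{CCK17}, and the rate was improved to $n^{-1/4}$ in \cite{CCKK22}. Rates close to $n^{-1/2}$ were obtained for non-degenerate $\Sigma$ in \cite{FK21,L22,CCK23,AL26} and, following \cite{GZ26}, for arbitrary $\Sigma$ in \cite{LM26,CCKK26}. The rectangle problem is therefore essentially solved.

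Many statistics do not have convex level sets. Subvector inference with moment inequalities leads to $\min_\theta\max_jx_{\theta,j}$. Tests for a connected cluster of exceedances, and for an effect replicated across studies, lead to maxima of minima. Much less is known in these cases. Belloni, Bugni and Chernozhukov \cite{BBC18} extended the $n^{-1/6}$ coupling to min--max statistics and proposed to estimate the required anti-concentration from the data. The bounds of \cite{PT23} for Gaussian and Gaussian-subordinated matrices grow polynomially in the number of rows. Order statistics of fixed rank are treated in \cite{SF26}. We know of no earlier general bound on (\ref{problem}) for min--max statistics that is logarithmic in both dimensions.

Our approach replaces convexity by a measure of complexity taken from the analysis of Boolean functions. Restrict each coordinate to two values, so that $A$ becomes a subset of a discrete cube, and let $\Lambda(A)$ be the worst-case growth rate of its Fourier coefficients. Rectangles have $\Lambda=1$, and every set has $\Lambda\le\sqrt p$. Theorem \ref{main} gives a smoothed approximation with error $\Lambda^2/\sqrt n$, up to logarithms, over this whole range. By a theorem of Tal \cite{Tal17}, sets computed by circuits of bounded depth have polylogarithmic $\Lambda$. This gives a Berry--Esseen theorem for all nested extrema of bounded depth.

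The closest antecedents of the method lie in complexity theory. Fourier growth under restrictions is used in \cite{CHHL19} to construct pseudorandom generators, and in \cite{RT22} to show that bounded-depth circuits cannot detect certain weak Gaussian correlations. We convert Fourier growth into bounds on derivatives of all orders of a Gaussian convolution, and insert these bounds into Bergstr\"om's expansion \cite{B51}. We also integrate the third-moment term by parts against the Gaussian component. A device of this kind is used for rectangles in \cite{CCKK26}. Here it lowers $\Lambda^3$ to the sharp $\Lambda^2$.

Our $n^{-1/2}$ bounds require $\Sigma$ to be non-degenerate. In the Kolmogorov distance some such condition is necessary for min--max statistics, in contrast with maxima. For couplings under arbitrary covariance we reach $n^{-1/4}$, and we do not know whether $n^{-1/2}$ holds. For rectangles themselves, the results cited above have better logarithmic factors than ours.

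\subsection{Organization}
Section \ref{sec:main} states the abstract results and discusses their sharpness. Section \ref{sec:app} treats nested extrema and empirical processes. Sections \ref{sec:deriv} and \ref{sec:step} develop the two technical tools, and Section \ref{sec:proof} proves Theorem \ref{main}. The remaining proofs are in the Appendix.

\subsection{Notation}
We assume $n\ge3$ and put $L=\log(pn)$. The vector $W\sim N(0,I_p)$ is independent of everything else, and $\one=(1,\dots,1)^T$. The letters $c,C$ denote positive universal constants, and $a\lesssim b$ means $a\le Cb$. A function $T:\R^p\to\R$ is called \emph{Lipschitz} if $|T(x)-T(y)|\le|x-y|_\infty$. A set $A$ is \emph{increasing} if $x\in A$ and $y\ge x$ coordinatewise imply $y\in A$. The probability space carries a uniform variable independent of the sample. For smooth $v:\R^p\to\R$ and $\rho>0$, let
\[
|v|_k=\sup_x\sum_{j_1,\dots,j_k=1}^p|\partial_{j_1}\cdots\partial_{j_k}v(x)|,\qquad
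\|v\|_\rho=\sum_{k\ge0}\frac{\rho^k}{k!}|v|_k .
\]
Convolution with a probability measure does not increase these quantities.

\section{Abstract approximation theorem}\label{sec:main}

We use the following assumptions.
\begin{enumerate}
\item[(A1)] For some $B\ge1$, $\bE|X_{1j}|^k\le k!B^{k-2}/2$ for all $j\le p$ and all integers $k\ge2$.
\item[(A2)] The smallest eigenvalue of $\Sigma$ is at least $\sigma^2>0$.
\end{enumerate}
Assumption (A1) is Bernstein's condition with variances at most one, so that $\sigma\le1$. The constants $B$ and $\sigma$ may depend on $n$.

\begin{definition}[Complexity of a set]
Let $A\subset\R^p$ be Borel. For a pair $y=(y^{-},y^{+})$ of points of $\R^p$, define
\[
f_y(\omega)=1_A(y_1^{\omega_1},\dots,y_p^{\omega_p}),\quad \omega\in\{-1,1\}^p,
\qquad
\widehat f_y(I)=2^{-p}\sum_\omega f_y(\omega)\prod_{j\in I}\omega_j .
\]
The \emph{complexity} $\Lambda(A)$ is the least $\Lambda\ge1$ such that $\sum_{|I|=k}|\widehat f_y(I)|\le\Lambda^k$ for all $y$ and all $k\ge1$. For a statistic $T$, put $\Lambda(T)=\sup_t\Lambda(\{T>t\})$.
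\end{definition}

Translating a set does not change its complexity. Given $\Lambda\ge1$, write
\[
\Delta_n=\frac{B\Lambda^2L^4}{\sigma^2\sqrt n}.
\]

\begin{theorem}[\textbf{Gaussian approximation on arbitrary sets}]\label{main}
There is a universal constant $C_1$ with the following property. Suppose that (A1) and (A2) hold. Then for every Borel set $A$ with $\Lambda(A)\le\Lambda$ and every $\eta\ge C_1\sigma\Delta_n$,
\begin{equation}\label{mainbound}
|\bP(S+\eta W\in A)-\bP(Z+\eta W\in A)|\lesssim\Delta_n .
\end{equation}
\end{theorem}

Some noise is unavoidable at this level of generality, because a product of lattices has complexity one. It can be removed in the two cases that matter most for applications.

\begin{corollary}[Coupling and Kolmogorov distance]\label{cor}
Suppose that (A1) and (A2) hold.

(i) If $T$ is Lipschitz and $\Lambda(T)\le\Lambda$, there is $\widetilde T\stackrel d=T(Z)$ with $\bE|T(S)-\widetilde T|\lesssim\sqrt L\,\Delta_n$.

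(ii) If $A$ is increasing and $\Lambda(A)\le\Lambda$, then
\[
|\bP(S\in A)-\bP(Z\in A)|\lesssim\frac{B\Lambda^3L^5}{\sigma^2\sqrt n}.
\]
\end{corollary}

The next result makes no assumption on $\Sigma$.

\begin{theorem}[Coupling under arbitrary covariance]\label{singular}
Suppose that (A1) holds with $B\le\sqrt n$. If $T$ is Lipschitz and $\Lambda(T)\le\Lambda$, there is $\widetilde T\stackrel d=T(Z)$ with
\[
\bE|T(S)-\widetilde T|\lesssim\Lambda L^2(B^2/n)^{1/4}.
\]
\end{theorem}

To apply these results we need bounds on $\Lambda$. Say that $A$ has \emph{depth $D$ and size $M$} if it is formed from Borel \emph{input sets} by at most $D$ layers of unions and intersections, each of arbitrarily many sets, with at most $M$ inputs and operations in total. We take $M\ge3$.

\begin{lemma}[Bounds on the complexity]\label{complexity}
(i) Every set has $\Lambda(A)\le\sqrt p$, and product sets have $\Lambda(A)=1$.

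(ii) If $A$ has depth $D$ and size $M$, and each input depends on one coordinate, then $\Lambda(A)\le(C\log M)^{D-1}$.

(iii) If instead each input depends on at most $s$ coordinates, then $\Lambda(A)\le\{C(s+\log M)\}^D$.

(iv) If $T(x)$ is the $k$th largest coordinate of $x$, then $\Lambda(T)\le3\sqrt k$.
\end{lemma}

\begin{remark}[Key features of Theorem \ref{main}]
No convexity or regularity of $A$ is required. The inputs in Lemma \ref{complexity} (iii) can be arbitrary events about $s$ coordinates, such as pairwise comparisons or sparse linear inequalities. The sparsely convex sets of \cite{CCK17} are the case of a single intersection of convex inputs. At the other extreme, $\Lambda=\sqrt p$ turns (\ref{mainbound}) into a total variation bound. The bound is also linear in $B$. For kernel statistics with bandwidth $h$ in dimension $d$ one has $B\asymp h^{-d/2}$, so that the effective sample size is $nh^d$.
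\end{remark}

A \emph{nested extremum} of depth $D$ and size $M$ is defined in the same way as a set of depth $D$ and size $M$, with functions $x\mapsto x_j-b$ as inputs and with maxima and minima as operations. For example, $\min_\theta\max_j(x_{\theta,j}-b_{\theta,j})$ has depth two.

\begin{proposition}[Sharpness]\label{sharp}
In each of the following examples $|X_{1j}|=1$ for all $j$.

(i) For all large $n$ there are a law with $\Sigma=I_p$ and a set with $\Lambda(A)^2\lesssim\sqrt n$ such that the left side of (\ref{mainbound}) is at least $1/2$ for every $\eta\in[0,1]$.

(ii) For every $D\ge2$ and all large even $n$, there are a law with $\Sigma=I_p$ and a nested extremum of depth $D$ with $\log M\le C_Dn^{1/(2D-2)}$ such that the Kolmogorov distance between $T(S)$ and $T(Z)$ is at least $0.4$.

(iii) There are a law with singular $\Sigma$ and a nested extremum of depth two and size $O(n)$ for which this distance equals one.
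\end{proposition}

By (i), the power $\Lambda^2$ in Theorem \ref{main} cannot be lowered. We do not know whether $\Lambda^3$ is needed in Corollary \ref{cor} (ii).

\section{Applications}\label{sec:app}

\subsection{Nested extrema}
Let $\widehat\Sigma$ be the sample covariance matrix. Given the data, let $\widehat Z\sim N(0,\widehat\Sigma)$, and let $\widehat c_\beta$ be the conditional $\beta$-quantile of $T(\widehat Z)$. This is the Gaussian multiplier bootstrap critical value.

\begin{proposition}[Gaussian and bootstrap approximation of nested extrema]\label{nested}
Suppose that (A1) and (A2) hold. Let $T$ be a nested extremum of depth $D$ and size $M$, and put $\Lambda=(C\log M)^{D-1}$. Then for every $a>0$,
\begin{equation}\label{anti}
\sup_t\bP\{t<T(Z)\le t+a\}\lesssim a\Lambda\sqrt{\log(ep)}/\sigma .
\end{equation}
Moreover,
\[
\sup_t|\bP\{T(S)\le t\}-\bP\{T(Z)\le t\}|+\sup_{0<\beta<1}|\bP\{T(S)\le\widehat c_\beta\}-\beta|
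\lesssim\frac{B\Lambda^3L^5}{\sigma^2\sqrt n}.
\]
The same conclusions hold for the $k$th largest coordinate, with $\Lambda=3\sqrt k$.
\end{proposition}

\begin{remark}[Discussion]
For min--max statistics the error is at most a constant times $B\sigma^{-2}n^{-1/2}\log^8(Mpn)$. For fixed $B,\sigma,D$, the approximation is valid when $\log(Mp)=o(n^{1/(6D+4)})$. By Proposition \ref{sharp} (ii), the best exponent is indeed of order $1/D$.

For $D=1$, (\ref{anti}) has the order of Nazarov's inequality. Its order is also sharp for $D=2$. Indeed, take an $N\times N$ array of independent standard normals, and choose $t$ with $\Phi(t)^N=1/N$. The density of the min--max at $t$ is then of order $N\phi(t)\asymp\log^{3/2}N$, where $\Phi$ and $\phi$ are the standard normal distribution function and density.
\end{remark}

\subsection{Inf--sup functionals of empirical processes}
Let $\mathbb G_n$ be the empirical process of an i.i.d.\ sample from $P$, and let $G_P$ be its Gaussian analogue. Consider $P$-centered functions $f_{\theta,u}$ and constants $\mu(\theta,u)$, indexed by $\Theta\times U\subset[0,1]^d$. Put
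\[
T_n=\inf_{\theta\in\Theta}\sup_{u\in U}\{\mathbb G_nf_{\theta,u}+\mu(\theta,u)\},
\]
and define $T_n^G$ in the same way from a continuous version of $G_P$.

\begin{proposition}[Gaussian approximation of inf--sup functionals]\label{process}
Suppose that $(\theta,u)\mapsto f_{\theta,u}$, in the uniform norm, and $\mu$ have Lipschitz constants at most $n^a$, where $a\ge0$.

(i) If $Pf_{\theta,u}^2\le1$ and $|f_{\theta,u}|\le B$ with $1\le B\le\sqrt n$, there is $\widetilde T_n\stackrel d=T_n^G$ with
\[
\bE|T_n-\widetilde T_n|\le C_{a,d}\,(B^2/n)^{1/4}\log^3n .
\]

(ii) Suppose instead that $f_{\theta,u}(x)=\alpha(\theta,u)^Tx$, where $|\alpha(\theta,u)|_1\le1$ and $\alpha(\theta,u)$ has at most $s$ nonzero entries. If $P$ satisfies (A1) and (A2) with $p\le n^a$, there is $\widetilde T_n\stackrel d=T_n^G$ with
\[
\bE|T_n-\widetilde T_n|\le C_{a,d}\,\frac{B(s+\log n)^4\log^{9/2}n}{\sigma^2\sqrt n}.
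\]
\end{proposition}

For local empirical processes, (i) gives the rate $(nh^d)^{-1/4}$ up to logarithms. Part (ii) covers series processes with local bases such as splines. There (A2) is required only of the coefficient vector, and not of the process.

\section{Derivative bounds for smoothed sets}\label{sec:deriv}

The following lemma is the only place where the definition of $\Lambda$ enters the proof of the approximation theorems. It remains true with $L$ replaced by $\log(ep)$.

\begin{lemma}[Derivatives of all orders]\label{deriv}
Let $\Lambda(A)\le\Lambda$ and $\eta>0$, and let $v(x)=\bP(x+\eta W\in A)$. For a universal $c_0\in(0,1)$ and $\rho=c_0\eta/(\Lambda\sqrt L)$, we have $\|v\|_\rho\le4e$. In particular, $|v|_k\le4e\,k!\rho^{-k}$ for all $k$.
\end{lemma}

\begin{proof}
Fix $x$, and write $g=1_A(x+\eta W)$. For functions $h_1,\dots,h_p$ on $\R$ with $\bE h_j(W_j)=0$, put
\[
Q(h)=\sum_{I\subset\{1,\dots,p\}}\Big|\bE\Big[g\prod_{j\in I}h_j(W_j)\Big]\Big| .
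\]

\textbf{Step 1}: Suppose that $|h_j|\le b:=1/(2\Lambda)$ for all $j$. Let $\gamma=N(0,1)$. The measures $\gamma_j^\pm=(1\pm h_j/b)\gamma$ are probability measures, with
\[
(\gamma_j^++\gamma_j^-)/2=\gamma,\qquad(\gamma_j^+-\gamma_j^-)/2=(h_j/b)\gamma .
\]
Draw independent $w_j^\pm\sim\gamma_j^\pm$, and let $y^\pm=x+\eta w^\pm$. Then
\[
\bE\Big[g\prod_{j\in I}h_j(W_j)\Big]=b^{|I|}\,\bE\widehat f_y(I).
\]
Hence $Q(h)\le\sum_{k\ge0}(b\Lambda)^k=2$. The same bound holds conditionally on any set of coordinates of $W$, with $I$ ranging over subsets of the other coordinates. To see this, take $y_j^+=y_j^-$ in the fixed coordinates.

\textbf{Step 2}: Suppose that $h_j=h_j'+h_j''$, where both parts have mean zero, $|h_j'|\le b$ and $\bE|h_j''(W_j)|\le1/p$. Expand the products, and condition on the coordinates in the set $J$ where $h''$ is chosen. By Step 1,
\[
Q(h)\le2\sum_J\prod_{j\in J}\bE|h_j''(W_j)|\le2(1+1/p)^p\le2e .
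\]

\textbf{Step 3}: Let $H_k$ be the Hermite polynomials, with generating function $e^{zw-z^2/2}$. Put $a=2c_0/(\Lambda\sqrt L)$ and $h^{(k)}=(2a)^kH_k/k!$ for $k\ge1$. These functions have mean zero, and the generating function gives
\[
|h^{(k)}(w)|\le\exp(2a|w|+2a^2)-1 .
\]
Take $R=C\sqrt L$ with $C$ large, and then $c_0$ small. Uniformly in $k$, we have $|h^{(k)}|\lesssim aR$ on $[-R,R]$ and $\bE[|h^{(k)}(W_1)|;|W_1|>R]\le a/p$. Let $h'$ be the centered version of $h^{(k)}1_{[-R,R]}$, and let $h''=h^{(k)}-h'$. The conditions of Step 2 are met, so that
\[
Q(h^{(k_1)},\dots,h^{(k_p)})\le2e\quad\text{for all }k_1,\dots,k_p\ge1 .
\]
Now average over independent $k_j$ with $\bP(k_j=k)=2^{-k}$. Since $\partial^\alpha v(x)=\eta^{-|\alpha|}\bE[g\prod_jH_{\alpha_j}(W_j)]$ for every multi-index $\alpha$, the result is
\[
\sum_\alpha\frac{(a\eta)^{|\alpha|}}{\alpha!}|\partial^\alpha v(x)|\le2e .
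\]
As $x$ is arbitrary and $a\eta=2\rho$, this gives $|v|_k/k!\le2e(2\rho)^{-k}$. Summing over $k$ proves the lemma.
\end{proof}

Under (A2), $Z$ has an independent $N(0,\sigma^2I_p)$ summand. The case $k=1$ therefore gives the anti-concentration inequality
\begin{equation}\label{shift}
|\bP(Z+x\in A)-\bP(Z\in A)|\lesssim|x|_\infty\,\Lambda(A)\sqrt{\log(ep)}/\sigma,\qquad x\in\R^p .
\end{equation}

\section{An inequality for replacing one summand}\label{sec:step}

Put $\eps=B/\sqrt n$ and $m=\lceil L\rceil+4$. Define the commuting operators
\[
\cA v=\bE v(\cdot+X_1/\sqrt n),\qquad\cB_tv=\bE v(\cdot+\sqrt t\,Z),\qquad\cN=\cA-\cB_{1/n}.
\]
For $h>0$ and $\tau\ge0$, let
\[
\vartheta(h,\tau)=\frac1n\left\{\frac{\eps\sqrt L}{h^2\max(\sqrt\tau,h)}+\frac{\eps^2}{h^4}\right\}.
\]

\begin{lemma}\label{step}
Suppose that (A1) holds and $h\ge e^2m\eps$.

(i) If $|v|_k\le Kk!h^{-k}$ for $1\le k\le m$, then $|\cN\cB_\tau v|_0\lesssim K\vartheta(h,\tau)$.

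(ii) If $\rho>h$, then $\|\cN\cB_\tau v\|_{\rho-h}\lesssim\vartheta(h,\tau)\|v\|_\rho$.
\end{lemma}

\begin{proof}
Let $w=\cB_\tau v$, and let $\mu_k$ be the difference of the $k$th moment tensors of $X_1/\sqrt n$ and $Z/\sqrt n$. Then $\mu_0,\mu_1,\mu_2$ vanish. The vector $Z$ also satisfies (A1). By H\"older's inequality, the entries of $\mu_k/k!$ are therefore at most $\eps^{k-2}/n$ in absolute value. Also,
\[
n^{-m/2}(\bE|X_1|_\infty^m+\bE|Z|_\infty^m)\le p\,m!\,\eps^{m-2}/n .
\]
Taylor's formula, applied to the derivatives of $w$ of order $i\ge0$, gives
\begin{equation}\label{taylor}
|\cN w|_i\le|\langle\mu_3,\nabla^3w\rangle|_i+\frac1n\sum_{k=4}^{m-1}\eps^{k-2}|v|_{i+k}+\frac pn\eps^{m-2}|v|_{i+m}.
\end{equation}

The first term on the right is at most $6n^{-1}\eps|v|_{i+3}$. For a second bound, let $((Y_{jl})_{j,l},Z)$ be a centered Gaussian vector with the same covariance as $((X_{1j}X_{1l})_{j,l},X_1)$. Then $\bE[Y_{jl}Z_k]=\bE[X_{1j}X_{1l}X_{1k}]$ and $\bE Y_{jl}^2\le12B^2$. For $\tau>0$, Gaussian integration by parts gives
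\[
\langle\mu_3,\nabla^3w(x)\rangle=\frac1{n^{3/2}\sqrt\tau}\sum_{j,l}\bE[Y_{jl}\,\partial_j\partial_lv(x+\sqrt\tau Z)].
\]
Since $\bE\max_{j,l}|Y_{jl}|\lesssim B\sqrt L$, the first term in (\ref{taylor}) is also at most $Cn^{-1}\eps\sqrt{L/\tau}\,|v|_{i+2}$.

Because $m\eps/h\le e^{-2}$,
\[
\sum_{k=4}^{m-1}\frac{k!\eps^{k-2}}{h^k}+\frac{p\,m!\eps^{m-2}}{h^m}
\le\frac{24\eps^2}{h^4}\Big\{\sum_{k\ge0}e^{-2k}+pe^{-2L}\Big\}\lesssim\frac{\eps^2}{h^4}.
\]
Use the first bound on the cubic term when $\sqrt\tau\le h$, and the second otherwise. Taking $i=0$ in (\ref{taylor}) proves (i). For (ii), multiply (\ref{taylor}) by $(\rho-h)^i/i!$, sum over $i$, and use the consequence of the binomial formula
\[
\sum_{i\ge0}\frac{(\rho-h)^i}{i!}|v|_{i+k}\le k!h^{-k}\|v\|_\rho .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that $\Delta_n$ is smaller than any prescribed universal constant. Then $r:=\lceil2L\rceil\le n/2$. Let $v(x)=\bP(x+\eta W\in A)$. The quantity to be bounded is $|(\cA^n-\cB_1)v(0)|$.

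Expand $(\cB_{1/n}+\cN)^n$, stopping each product at its $r$th factor $\cN$. This gives Bergstr\"om's identity
\begin{equation}\label{berg}
\cA^n-\cB_1=\sum_{j=1}^{r-1}\binom nj\cN^j\cB_{1-j/n}+\sum_{i=0}^{n-r}\binom{i+r-1}{r-1}\cA^{n-r-i}\cN^r\cB_{i/n}.
\end{equation}

\textbf{Step 1}: We bound $|\cN^j\cB_tv|_0$ for $1\le j\le r$ and $0\le t\le1$. Put
\[
\eta_t^2=\eta^2+\frac{\sigma^2t}2,\qquad\rho=\frac{c_0\eta_t}{\Lambda\sqrt L},\qquad h=\frac\rho{2j},\qquad\tau=\frac t{2j}.
\]
By (A2), $\cB_{t/2}v$ is a mixture of translates of $x\mapsto\bP(x+\eta_tW\in A)$. Lemma \ref{deriv} thus gives $\|\cB_{t/2}v\|_\rho\le4e$. The lower bound on $\eta$ implies
\[
h\ge cC_1\eps\Lambda L^{5/2}\ge e^2m\eps
\]
when $C_1$ is large. Since $\cN^j\cB_t=(\cN\cB_\tau)^j\cB_{t/2}$, we may apply Lemma \ref{step} (ii) $j$ times to obtain
\[
|\cN^j\cB_tv|_0\lesssim\{C\vartheta(h,\tau)\}^j .
\]

We have $t+h^2\lesssim\eta_t^2/\sigma^2$ and
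\[
\frac{t+h^2}{\max(\sqrt\tau,h)}\le\sqrt{2jt}+h\lesssim\frac{\sqrt j\,\eta_t}\sigma .
\]
Substituting the value of $h$, and using $j\lesssim L$ and $\sigma\Delta_n\le\eta_t$, we get
\[
n(t+h^2)\vartheta(h,\tau)\lesssim\frac{\eps j^{5/2}\Lambda^2L^{3/2}}{\sigma\eta_t}+\Big(\frac{\eps j^2\Lambda^2L}{\sigma\eta_t}\Big)^2\lesssim\frac{\sigma\Delta_n}{\eta_t}.
\]
Finally, $nh^2\ge m^2\ge r$. Therefore, for a universal $C_2$ that does not depend on $C_1$,
\begin{equation}\label{iterate}
|\cN^j\cB_tv|_0\lesssim\left\{\frac{C_2\sigma\Delta_n}{(nt+r)\,\eta_t}\right\}^j .
\end{equation}

\textbf{Step 2}: In the first sum in (\ref{berg}) we have $t\ge1/2$ and $\eta_t\ge\sigma/2$. By (\ref{iterate}) and $\binom nj\le n^j$, its contribution is at most
\[
C\sum_{j\ge1}(4C_2\Delta_n)^j\lesssim\Delta_n .
\]

\textbf{Step 3}: In the second sum, $\cA$ is a contraction for $|\cdot|_0$, the binomial coefficient is at most $(i+r)^r$, and $\eta_{i/n}\ge C_1\sigma\Delta_n$. By (\ref{iterate}), each term is at most $C(C_2/C_1)^r$. Choose $C_1\ge eC_2$. The sum is then at most $Cne^{-r}\le C/n\lesssim\Delta_n$. \qed

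\appendix
\section{Additional proofs}

We use the standard fact that two integrable real random variables, with distribution functions $F$ and $G$, can be coupled with mean absolute difference $\int|F-G|$. This number also equals the largest difference of expectations over $1$-Lipschitz functions.

\subsection{Proof of Corollary \ref{cor}}
Bernstein's inequality gives $\bE|S|_\infty+\bE|Z|_\infty\lesssim\sqrt L+\eps L$. Both claims are therefore trivial unless $\Delta_n$ is small. Take $\eta=C_1\sigma\Delta_n\le1$.

(i) By Theorem \ref{main}, the distribution functions of $T(S+\eta W)$ and $T(Z+\eta W)$ differ by at most $C\Delta_n$. Since $|T(x)-T(0)|\le|x|_\infty$, Bernstein's inequality shows that the integral of their absolute difference over $|t-T(0)|>C\sqrt L$ is at most $C/n$. Removing the noise costs $2\eta\bE|W|_\infty\lesssim\sqrt L\,\Delta_n$.

(ii) Let $\delta=2\eta\sqrt L$, so that $\bP(\eta|W|_\infty>\delta)\le2/n$. As $A$ is increasing,
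\begin{align*}
\bP(S\in A)&\le\bP(S+\eta W\in A-\delta\one)+2/n\\
&\le\bP(Z+\eta W\in A-\delta\one)+C\Delta_n\le\bP(Z\in A-2\delta\one)+C\Delta_n .
\end{align*}
Similarly, $\bP(S\in A)\ge\bP(Z\in A+2\delta\one)-C\Delta_n$. By (\ref{shift}), the shifts cost at most $C\delta\Lambda\sqrt L/\sigma\lesssim\Lambda L\Delta_n$. \qed

\subsection{Proof of Theorem \ref{singular}}
Define $\eta$ by $\rho:=c_0\eta/(\Lambda\sqrt L)=e^2m\sqrt\eps$. For a $1$-Lipschitz $\varphi:\R\to\R$, let $v(x)=\bE\varphi(T(x+\eta W))$. We claim that
\begin{equation}\label{lip}
|v|_k\lesssim\eta L\,k!\rho^{-k},\qquad1\le k\le m .
\end{equation}
Fix $x_0$, and put $t_0=T(x_0)$ and $R=CL$. Write
\[
\varphi(T(y))=\varphi(t_0-\eta R)+\int_{t_0-\eta R}^{t_0+\eta R}\varphi'(t)1\{T(y)>t\}\,dt+\psi(y).
\]
Then $|\psi(x_0+\eta W)|\le\eta(|W|_\infty-R)_+$. The contribution of the integral satisfies (\ref{lip}) by Lemma \ref{deriv}. By the Hermite formula for derivatives and the Cauchy--Schwarz inequality, $\psi$ contributes at most $C\eta^{1-k}\sqrt{k!\,p}\,e^{-R^2/4}$ to each of the $p^k$ derivatives at $x_0$. Their sum is at most $C\eta^{1-k}k!$ when the constant in $R$ is large. This proves (\ref{lip}).

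Since $\eps\le1$, Lemma \ref{step} (i) applies with $h=\rho$. Telescoping gives
\[
|(\cA^n-\cB_1)v|_0\le\sum_{i=0}^{n-1}|\cN\cB_{i/n}v|_0\lesssim\eta L\Big(\frac{\eps\sqrt L}{\rho^2}+\frac{\eps^2}{\rho^4}\Big)\lesssim\eta .
\]
Here we used $n^{-1}\sum_{i<n}1/\max(\sqrt{i/n},\rho)\le3$. Removing the noise costs $C\eta\sqrt L\lesssim\Lambda L^2\sqrt\eps$. \qed

\subsection{Proof of Lemma \ref{complexity}}
(i) Parseval's identity gives $\sum_{|I|=k}|\widehat f_y(I)|\le\binom pk^{1/2}\le p^{k/2}$. For a product set, $f_y$ is zero or a conjunction of $q$ literals, where a literal is an event $\{\omega_j=1\}$ or $\{\omega_j=-1\}$. In the latter case the sum is $\binom qk2^{-q}\le1$.

(ii) We use the following theorem of Tal \cite{Tal17}. If a Boolean function $f$ is computed from literals by a circuit of depth $D$ with at most $M\ge3$ AND and OR gates of unbounded fan-in, then
\[
\sum_{|I|=k}|\widehat f(I)|\le(C\log M)^{(D-1)k}\quad\text{for all }k\ge1 .
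\]
For any $y$, each input set becomes a literal or a constant. The theorem therefore applies to $f_y$.

(iii) Each input becomes a function of at most $s$ bits. Write it in conjunctive normal form where it enters an intersection, and in disjunctive normal form where it enters a union. After merging adjacent gates of the same type, $f_y$ has depth at most $D+1$ and at most $M2^{s+2}$ gates. Apply Tal's theorem again.

(iv) Here $f_y$ is constant, or it indicates that at least $k'$ of $q$ literals hold, where $k'\le k$. If $q\le4k$, argue as in (i). If $q>4k$, Hoeffding's inequality shows that $f_y=0$ with probability at most $e^{-q/8}$. Hence, for $j\ge1$,
\[
\sum_{|I|=j}|\widehat f_y(I)|\le(q^je^{-q/8}/j!)^{1/2}\le8^{j/2}.
\]
This proves the claim. \qed

\subsection{Proof of Proposition \ref{sharp}}
(i) Let $q=2^d\in[K\sqrt n,2K\sqrt n)$, where $K$ is a large constant, and let $p=q-1$. Index the coordinates by the nonzero $j\in\mathbb F_2^d$. Set $X_{ij}=(-1)^{\langle j,U_i\rangle}$ with $U_i$ independent and uniform on $\mathbb F_2^d$, so that $\Sigma=I_p$. The map
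\[
x\mapsto y_u(x)=q^{-1/2}\sum_j(-1)^{\langle j,u\rangle}x_j,\qquad u\in\mathbb F_2^d,
\]
is a linear isometry. It satisfies $y_u(S)=(N_u-\lambda)/\sqrt\lambda$, where $N_u=\#\{i:U_i=u\}$ and $\lambda=n/q\ge1$. Let $Q=\sum_uy_u^3$. Then $\bE Q(Z+\eta W)=0$, while
\[
\bE Q(S+\eta W)=\nu:=q\lambda^{-1/2}(1-1/q)(1-2/q).
\]

For $\eta\le1$ both variances are $O(q)$. The Gaussian Poincar\'e inequality gives this bound for the dependence on $Z$ and $W$, because the $y_u$ have bounded fourth moments. Resampling one $U_i$ changes at most two of the $y_u$, each by $\lambda^{-1/2}$. It therefore changes $Q$ by $O(\lambda^{-1/2})$ in $L^2$, and the Efron--Stein inequality contributes $O(n/\lambda)=O(q)$.

By Chebyshev's inequality, the two probabilities of $A=\{Q>\nu/2\}$ differ by at least $1-Cq/\nu^2\ge1-C/K^2$. Finally, $\Lambda(A)^2\le p$.

(ii) Take independent Rademacher coordinates. The indicators $1\{S_j>0\}$ and $1\{S_j\ge0\}$ have means $1/2-\delta$ and $1/2+\delta$, with $\delta\asymp n^{-1/2}$. By \cite{OW07,A09} (see also \cite{LSSTV19}), there is a monotone AND/OR formula of depth $D$ and size $\exp(C_D\delta^{-1/(D-1)})$ with the following property. It accepts independent bits of mean $1/2+\delta$ with probability at least $0.9$, and independent bits of mean $1/2-\delta$ with probability at most $0.1$. Replace AND by minimum and OR by maximum to obtain $T$. Then $\bP\{T(S)=0\}\ge0.8$, whereas $T(Z)$ has no atoms.

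(iii) Let $X_1=(\epsilon,-\epsilon)$ with $\epsilon$ Rademacher. Let $T(x)=\min_a\max(x_1-a,x_2+a)$, where $a$ ranges over the $n+1$ possible values of $S_1$. Then $T(S)=0$ and $T(Z)>0$ almost surely. \qed

\subsection{Proofs of Propositions \ref{nested} and \ref{process}}

\begin{proof}[Proof of Proposition \ref{nested}]
The sets $A=\{T>t\}$ are increasing, they have complexity at most $\Lambda$, and $T(x+a\one)=T(x)+a$. Thus (\ref{anti}) follows from (\ref{shift}), and the Gaussian approximation follows from Corollary \ref{cor} (ii).

For the bootstrap, assume that $\Delta_n$ is small and let $\eta=C_1\sigma\Delta_n$. Truncate the $X_{ij}$ at $CBL$ and apply Bernstein's inequality, using $\bE X_{1j}^2X_{1l}^2\le12B^2$. With probability at least $1-C/n$,
\[
\delta:=\max_{j,l}|\widehat\Sigma_{jl}-\Sigma_{jl}|\lesssim B\sqrt{L/n}+B^2L^3/n .
\]
Work conditionally on data in this event. Interpolate along the covariance matrices $u\Sigma+(1-u)\widehat\Sigma+\eta^2I_p$, whose eigenvalues are at least $u\sigma^2+\eta^2$. Lemma \ref{deriv} with $k=2$ gives
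\[
|\bP(\widehat Z+\eta W\in A)-\bP(Z+\eta W\in A)|\lesssim\delta\int_0^1\frac{\Lambda^2L\,du}{u\sigma^2+\eta^2}\lesssim\frac{\delta\Lambda^2L^2}{\sigma^2}\lesssim\Delta_n .
\]
Remove the noise as in the proof of Corollary \ref{cor} (ii). The conditional distribution function of $T(\widehat Z)$ is then uniformly within $C\Lambda L\Delta_n$ of the continuous distribution function $F$ of $T(Z)$. Consequently $|F(\widehat c_\beta)-\beta|\lesssim\Lambda L\Delta_n$ on this event. Thus $\widehat c_\beta$ lies between deterministic quantiles of $F$ at levels $\beta\pm C\Lambda L\Delta_n$, read as $\pm\infty$ outside $(0,1)$. Apply the Gaussian approximation at these two points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{process}]
Replace $\Theta$ and $U$ by nets of mesh $n^{-a-2}$, whose sizes are polynomial in $n$. This changes $T_n$ by $O(1/n)$. By Dudley's inequality it changes $T_n^G$ by $O(1/n)$ in mean.

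In (i), the discretized statistic is a nested extremum of depth two in the vector $(\mathbb G_nf_{\theta,u})$, whose summands satisfy (A1). Apply Theorem \ref{singular} with $\Lambda=O(\log n)$.

In (ii), the discretized statistic is a Lipschitz function of $S$. Its level sets have depth two, with inputs depending on at most $s$ coordinates. Apply Corollary \ref{cor} (i) with $\Lambda=O((s+\log n)^2)$.
\end{proof}

\end{document}
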